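\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\DD}{{\mathbb D}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\CC}{{\mathbb C}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\Cp}{Cap}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The theorems of Sadullaev and Shcherbina]{Sadullaev's theorem for $C^1$ manifolds and Shcherbina's theorem for finely continuous functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $M\subset\CC^n$ be a generic $C^1$ manifold of dimension $m$. We show that pluripolar subsets of $M$ have zero capacity for the Riesz kernel $|z|^{1-m}$, hence Hausdorff dimension at most $m-1$, and that thin subsets of $M$ satisfy the corresponding Wiener condition. The kernel is optimal. We also show, with no differentiability assumption, that a finely continuous function on a finely open set has a pluripolar graph if and only if it is finely holomorphic.
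\end{abstract}

\maketitle

\section{Introduction}

A subset of $\CC^n$ is {\em pluripolar} if it lies in the $-\infty$ locus of a plurisubharmonic function $u\not\equiv-\infty$. By \cite{Jos} this is a local property. A set $E$ is {\em thin} at $z_0$ if, in some neighborhood of $z_0$, there is a plurisubharmonic function $u$ with $u(z_0)=0$ and $u\le-1$ on $E\setminus\{z_0\}$. A real submanifold $M\subset\CC^n$ is {\em generic} if $T_zM+iT_zM=\CC^n$ for all $z\in M$. The generic manifolds of dimension $n$ are the maximal totally real ones.

A pluripolar set meets a generic manifold $M$ in a null set of $M$. This is due to A.~Sadullaev \cite{Sad} for $M$ of class $C^3$ and to B.~Coupet \cite{Cou} for $M$ of class $C^2$. In the $C^1$ case A.~Edigarian and J.~Wiegerinck \cite{EW} found the following substitute.

\begin{theorem}\label{thm:EW}
If $M\subset\CC^n$ is a maximal totally real $C^1$ manifold and $P$ is pluripolar, then there is no point of $M$ at which $M\setminus P$ is thin.
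\end{theorem}

For generic $C^2$ manifolds, A.~Sadullaev and A.~Zeriahi \cite{SZ} replaced $P$ by an arbitrary null set, and they asked whether density zero at the point is enough. For smooth $M$, integrability properties of plurisubharmonic functions on $M$ were obtained by D.-V.~Vu \cite{Vu} and B.~Berndtsson \cite{Ber}. To our knowledge, for $C^1$ manifolds even the statement about null sets has remained open.

Our first result is stated in terms of the Riesz capacity $\Cp_{m-1}$ with kernel $|z|^{1-m}$; see Section~\ref{sec:fine}.

\begin{theorem}\label{thm:main}
Let $M\subset\CC^n$, $n\ge2$, be a generic $C^1$ manifold of dimension $m$.
\begin{enumerate}
\item If $P$ is pluripolar, then $\Cp_{m-1}(P\cap M)=0$. In particular, $P\cap M$ has Hausdorff dimension at most $m-1$ and is a null set of $M$.
\item If $E\subset M$ is thin at $z_0\in M$, then
\[
\sum_{k=1}^\infty 2^{k(m-1)}\Cp_{m-1}\big(E\cap B(z_0,2^{-k})\big)<\infty .
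\]
In particular, $E$ has density zero in $M$ at $z_0$.
\end{enumerate}
\end{theorem}

This contains Theorem~\ref{thm:EW} (the case $n=1$ is classical), and it answers the question of \cite{SZ} affirmatively, already for $C^1$ manifolds. When $m<2n$, part (1) fails for every radially decreasing kernel that is $o(|z|^{1-m})$, even for linear $M$ (Example~\ref{ex:1}).

Theorem~\ref{thm:EW} was designed for the study of graphs $\Gamma_f(E)=\{(z,f(z)):z\in E\}$. The model here is N.~Shcherbina's solution \cite{Shch} of a problem of T.~Nishino.

\begin{theorem}\label{thm:Sh}
A continuous function on a domain in $\CC$ whose graph is pluripolar is holomorphic.
\end{theorem}

Suppose now that $\Gamma_f(K)$ is pluripolar for a compact set $K\subset\CC$. If $f\in C^2(\CC)$, then $\partial f/\partial\bar z=0$ almost everywhere on $K$, by work of T.~Edlund \cite{Edl}; see \cite[Theorem 1.4]{EW}. If $f\in C^1(\CC)$, it is shown in \cite{EW} that $\partial f/\partial\bar z=0$ on the closure of the fine interior $K'$ of $K$, whence $f\in R(\overline{K'})$. As usual, $R(K)$ is the uniform closure on $K$ of the rational functions with poles off $K$. Theorem~\ref{thm:main} strengthens both results.

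\begin{theorem}\label{thm:C1}
Let $E\subset\CC$ and $f\in C^1(\CC)$, and suppose that $\Gamma_f(E)$ is pluripolar. Then $\partial f/\partial\bar z=0$ on $E$ outside a set of $\Cp_1$-capacity zero. If $E$ is compact, then $f\in R(E)$.
\end{theorem}

The fine version of Shcherbina's theorem in \cite[Theorem 2.1]{EW} assumes that $f$ agrees with a $C^1$ function on a fine neighborhood of each point, so it does not contain Theorem~\ref{thm:Sh}. Our second main result removes this assumption.

\begin{theorem}\label{thm:fine}
Let $D\subset\CC$ be finely open and let $f:D\to\CC$ be finely continuous. Then $\Gamma_f(D)$ is pluripolar if and only if $f$ is finely holomorphic.
\end{theorem}

The ``if'' part is proved in \cite{EEW}. Fine continuity cannot be dropped, as the characteristic function of a half-plane shows. Theorem~\ref{thm:fineN} extends the result to several variables. In particular, a function $f\in C(K)$ with pluripolar graph is finely holomorphic on $K'$. The stronger conclusion $f\in R(\overline{K'})$ is false in this generality (Example~\ref{ex:2}).

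\section{Capacity, fine topology and fine holomorphy}\label{sec:fine}

For $m\ge2$ and a positive measure $\mu$ put $U^\mu(a)=\int|a-z|^{1-m}\,d\mu(z)$. For a Borel set $E$, let $\Cp_{m-1}(E)$ be the supremum of the masses $\|\mu\|$ of the measures carried by $E$ with $U^\mu\le1$ everywhere. For an arbitrary set take the infimum over its Borel supersets. This capacity is countably subadditive and homogeneous of degree $m-1$, and by Frostman's lemma its null sets have Hausdorff dimension at most $m-1$. Fubini's theorem gives
\begin{equation}\label{eq:weak}
\Cp_{m-1}\{U^\nu\ge t\}\le\|\nu\|/t,\qquad t>0.
\end{equation}

The {\em fine topology} on $\CC$ is the one generated by the subharmonic functions. Its basic theory is in \cite{Fu72}. If $V$ is bounded and finely open, the harmonic measure $\omega_z^V$ of a point $z\in V$ is the balayage of the Dirac mass at $z$ onto $\CC\setminus V$. It is a probability measure on $\overline V$ which does not charge polar sets and reproduces functions harmonic near $\overline V$. For continuous $g$, the function $z\mapsto\int g\,d\omega_z^V$ is finely continuous on $V$. A bounded finely continuous function $g$ on a finely open set $D$ is {\em finely harmonic} if $g(z)=\int g\,d\omega^V_z$ whenever $z\in V\subset\overline V\subset D$.

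A function $f$ on $D$ is {\em finely holomorphic} if each point has a compact fine neighborhood $K\subset D$ with $f\in R(K)$. We shall use two known facts.
\begin{enumerate}
\item[(F1)] (Brelot property, see \cite{Fu88}.) If $f$ is finely continuous on $D$, then each point has a compact fine neighborhood $K\subset D$ such that $f|_K$ is continuous in the usual sense.
\item[(F2)] (Lyons \cite{Ly}; see \cite[Section 3]{Fu81} and \cite[Lemma 2.8]{EFW}.) The function $f$ is finely holomorphic if and only if $f$ and $zf$ are finely harmonic.
\end{enumerate}

In $\CC^n$ the plurisubharmonic functions generate the {\em plurifine topology}, which induces the fine topology on each complex line. Following \cite{EFW}, a plurifinely continuous function is {\em weakly plurifinely holomorphic} if its restrictions to complex lines are finely holomorphic. Theorem~\ref{thm:fine} has the following consequence.

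\begin{theorem}\label{thm:fineN}
A function $f$ on a plurifine domain $D\subset\CC^n$ is weakly plurifinely holomorphic if and only if it is plurifinely continuous and $\Gamma_f(D)$ is pluripolar in $\CC^{n+1}$.
\end{theorem}

\begin{proof}
Necessity is \cite[Proposition 2.16]{EFW}. Conversely, let $u\not\equiv-\infty$ be plurisubharmonic on $\CC^{n+1}$ and $-\infty$ on the graph. Choose $w_0$ with $u(\cdot,w_0)\not\equiv-\infty$. The set $e=\{u(\cdot,w_0)=-\infty\}$ is pluripolar and plurifinely closed. If a complex line $\ell$ meets $D\setminus e$, then $u\not\equiv-\infty$ on $\ell\times\CC$, so Theorem~\ref{thm:fine} applies on $\ell\cap D$. Hence $f$ is weakly plurifinely holomorphic on $D\setminus e$.

Plurifinely closed pluripolar sets are removable for weakly plurifinely holomorphic functions that are plurifinely locally bounded \cite[Corollary 3.8]{EFW}. The extension to $D$ equals $f$, because $e$ has no plurifine interior.
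\end{proof}

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:C1}}

In this section $n\ge2$, and $c,C$ denote positive constants depending only on $n$. We write $a\cdot b=\sum a_jb_j$, without conjugation. An {\em $L$-graph} of dimension $m$ is a set
\[
M=\{x+i(s,h(x,s)):x\in\RR^n,\ s\in\RR^{m-n}\},
\]
where $h:\RR^m\to\RR^{2n-m}$ is $L$-Lipschitz. Translates and dilates of $L$-graphs are $L$-graphs. We put $\delta(z)=\dist(z,M)$ and $M_r=\{\delta<r\}$. Theorem~\ref{thm:main} will follow from a pointwise estimate.

\begin{theorem}\label{thm:pot}
There is $L_0=L_0(n)>0$ with the following property. Let $M$ be an $L_0$-graph of dimension $m$, and let $u\not\equiv-\infty$ be plurisubharmonic near $\overline{B(0,5)}$. Denote by $\bar u(a)$ the mean of $u$ over $\partial B(a,1)$. Then there is a positive measure $\nu$ with $\|\nu\|\le C\,\Delta u(B(0,5))$ and
\[
\bar u(a)-u(a)\le\int|a-z|^{1-m}\,d\nu(z),\qquad a\in M\cap B(0,1).
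\]
\end{theorem}

In the next three lemmas $m=n$, so that $M=\{x+ih(x)\}$. We begin by attaching half-planes to $M$ by a variant of Bishop's equation \cite{Bis}. For $M=\RR^n$ they are the maps $\zeta\mapsto x+\zeta y$, the leaves of the Monge--Amp\`ere foliation of $|y|$, cf.~\cite{LS}. We use only their derivatives at an interior point, so their lack of boundary regularity does no harm.

\begin{lemma}\label{lem:W}
If $L\le1/2$, there is a map $W:\CC^n\to\CC^n$ such that $W=0$ on $M$, the map $W(z)-\Im z$ is $3L$-Lipschitz, and wherever $W$ is differentiable,
\begin{equation}\label{eq:W}
\sum_k\overline{W_k}\,\frac{\partial W}{\partial\bar z_k}=\frac i2\,W .
\end{equation}
\end{lemma}

\begin{proof}
Let $H^2$ be the $\CC^n$-valued Hardy space of the upper half-plane and put $\mathcal A=(\zeta+i)^2H^2$. The class $\mathcal A$ contains the affine maps and is invariant under the substitutions $\zeta\mapsto a+b\zeta$ with $a\in\RR$, $b>0$. Let $X$ be the $\RR^n$-valued $L^2$ space of the measure $\frac2\pi(1+t^2)^{-2}dt$ on $\RR$. Note that $\|x+ty\|_X=|x+iy|$.

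For $g\in X$ put
\[
(Sg)(\zeta)=(1+\zeta^2)G(\zeta),\qquad G(\zeta)=\frac1\pi\int_\RR\frac{g(t)}{1+t^2}\,\frac{dt}{t-\zeta}.
\]
Here $G$ is the unique element of $H^2$ with $\Im G=g/(1+t^2)$ on $\RR$. Thus $Sg\in\mathcal A$, $Sg(i)=0$, and $\Im Sg=g$ on $\RR$. The Hilbert transform is an isometry of $L^2(\RR)$, so $\|\Re Sg\|_X=\|g\|_X$. The Cauchy--Schwarz inequality gives $|(Sg)'(i)|=2|G(i)|\le\sqrt2\,\|g\|_X$.

Let $z=x+iy$. If $F\in\mathcal A$ and $F(i)=z$, then $(F-x-\zeta y)/(1+\zeta^2)\in H^2$, so $F=x+\zeta y+S(\Im F)$. Hence the maps $F\in\mathcal A$ with $F(i)=z$ and almost all boundary values in $M$ correspond, through $\xi=\Re F|_\RR$, to the solutions $\xi\in X$ of
\[
\xi=x+ty+\Re S(h\circ\xi).
\]
The right-hand side is an $L$-contraction in $\xi$. So there is exactly one such map $F_z$, and $\|\xi_z-\xi_{z'}\|_X\le2|z-z'|$. Define
\[
W(z)=F_z'(i)=y+\big(S(h\circ\xi_z)\big)'(i).
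\]
Then $W-y$ is $2\sqrt2L$-Lipschitz. For $z\in M$, uniqueness gives $F_z\equiv z$, so $W(z)=0$. Uniqueness also gives $F_{F_z(a+ib)}(\zeta)=F_z(a+b\zeta)$, and therefore
\[
W(F_z(\zeta))=(\Im\zeta)\,F_z'(\zeta).
\]
Applying $\partial/\partial\bar\zeta$ at $\zeta=i$ yields \eqref{eq:W}.
\end{proof}

The forms in the next lemma take the place of $d^c|y|$ and its regularizations.

\begin{lemma}\label{lem:alpha}
If $L\le L_0(n)$, there are real $1$-forms $\alpha_r$, $r\ge0$, Lipschitz for $r>0$, such that almost everywhere
\begin{enumerate}
\item[(a)] $|\alpha_r|\le C$ and $|d\alpha_r|\le C/(r+\delta)$;
\item[(b)] $d\alpha_r(v,iv)\ge0$ for all $v\in\CC^n$, and $d\alpha_r(v,iv)\ge c|v|^2/r$ on $M_r$ if $r>0$;
\item[(c)] $|\alpha_r-\alpha_0|\le C(1+\delta/r)^{-n}$ for $r>0$, and $d\alpha_r\to d\alpha_0$ as $r\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $q=W\cdot W$ and $b=y-h(x)$. Then $|b|$ is comparable to $\delta$. Comparing $z$ with $x+ih(x)\in M$ gives $|W-b|\le3L|b|$. So, for small $L$, both $|q|$ and $|W|^2$ are comparable to $\delta^2$, and $|\arg q|\le CL$ off $M$. Define, with $1/0=\infty$,
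\[
\psi_r(q)=\int_0^{1/r}\frac{d\tau}{(1+\tau^2q)^n},\qquad
\alpha_r=-\Re\big(\psi_r(q)\,W\cdot dz\big).
\]
We have $|\psi_r|+|q\psi_r'|\le C/(r+\delta)$ and $\delta|\psi_r-\psi_0|\le C(1+\delta/r)^{1-2n}$. Statements (a) and (c) follow.

To prove (b), fix a point off $M$ where $W$ is differentiable, and consider the antilinear map
\[
\Lambda v=\frac2i\sum_k\bar v_k\frac{\partial W}{\partial\bar z_k}.
\]
By Lemma~\ref{lem:W}, $|\Lambda v-\bar v|\le6L|v|$ and $\Lambda W=W$. For any differentiable map $Y$ into $\CC^n$ one has $d(Y\cdot dz)(v,iv)=2i\sum_k\bar v_k\,(\partial Y/\partial\bar z_k)\cdot v$. Hence
\[
d\alpha_r(v,iv)=\Re\big[\psi_r\,\Lambda v\cdot v+2\psi_r'\,(W\cdot\Lambda v)(W\cdot v)\big].
\]
Write $v=\kappa W+v'$ with $\kappa=(W\cdot v)/q$, so that $W\cdot v'=0$. Since $\Lambda v=\bar\kappa W+\Lambda v'$,
\[
(W\cdot\Lambda v)(W\cdot v)=q\,\Lambda v\cdot(v-v')=q\,(\Lambda v\cdot v-\Lambda v'\cdot v').
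\]
Therefore
\begin{equation}\label{eq:levi}
d\alpha_r(v,iv)=\Re\big[(\psi_r+2q\psi_r')\,\Lambda v\cdot v+(-2q\psi_r')\,\Lambda v'\cdot v'\big],
\end{equation}
where
\[
\psi_r+2q\psi_r'=\frac1{r(1+q/r^2)^{n}},\qquad
-2q\psi_r'=2n\int_0^{1/r}\frac{\tau^2q\,d\tau}{(1+\tau^2q)^{n+1}},
\]
the first expression being $0$ for $r=0$. Each of the four factors in \eqref{eq:levi} is zero or has argument at most $CL$ in absolute value. For small $L$, the real part of each summand is thus at least half its modulus. On $M_r$ the first summand has modulus at least $c|v|^2/r$.
\end{proof}

We now fix $L=L_0$. For smooth $M$, a bound of order $r^{n-1}$ for the mass of $\Delta u$ in $M_r$ is due to Berndtsson \cite{Ber}. We extend and refine it by integrations by parts of Chern--Levine--Nirenberg type.

\begin{lemma}\label{lem:mass}
Let $u$ be smooth and plurisubharmonic near the closure of $B=B(a,R)$, and let $B'=B(a,R/2)$. Consider the measures $\sigma=\Delta u$ and $\nu=dd^cu\wedge(d\alpha_0)^{n-1}$. Then $\nu\ge0$, and for $0<r\le R$,
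\begin{gather}
r^{1-n}\sigma(M_r\cap B')+\nu(B')\le CR^{1-n}\sigma(B),\label{eq:m1}\\
r^{1-n}\sigma(M_r\cap B')\le C\nu(B)+C(r/R)^{n-1/2}R^{1-n}\sigma(B).\label{eq:m2}
\end{gather}
\end{lemma}

\begin{proof}
Properties (a)--(c) are invariant under rescaling, so let $R=1$. Put $p=n-1$ and $T=dd^cu$. The function $\delta^{-p}$ is locally integrable, so $\nu$ has an integrable density.

Split $d\alpha_r=\Omega+\eta+\bar\eta$ with $\Omega$ of type $(1,1)$ and $\eta$ of type $(2,0)$. Then $\Omega(v,iv)=d\alpha_r(v,iv)$. The $(p,p)$ part of $(d\alpha_r)^p$ is $\Omega^p$ plus positive multiples of the positive forms $\eta^k\wedge\bar\eta^k\wedge\Omega^{p-2k}$. So (b) gives
\begin{equation}\label{eq:pos}
T\wedge(d\alpha_r)^p\ge0,\qquad T\wedge(d\alpha_r)^p\ge c\,r^{-p}\sigma\ \text{ on }M_r .
\end{equation}

Below, $B_1\Subset B_2$ are consecutive members of a fixed finite chain of concentric balls between $B'$ and $B$. We take a cutoff function $\chi\ge0$, supported in $B_2$ and equal to $1$ on $B_1$, and write $A(r,B_j)=r^{-p}\sigma(M_r\cap B_j)$. Stokes' formula applies to the Lipschitz forms $\alpha_r$ by mollification, and to $\alpha_0$ by (a), (c) and dominated convergence.

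{\em Step 1.} By Stokes' formula and (a),
\begin{equation}\label{eq:st}
\int\chi\,T\wedge(d\alpha_r)^p=-\int d\chi\wedge\alpha_r\wedge T\wedge(d\alpha_r)^{p-1}
\le C\int_{B_2}(r+\delta)^{1-p}\,d\sigma .
\end{equation}
Suppose that $A(t,B_2)\le Ct^\gamma\sigma(B)$ for $0<t\le1$, where $\gamma\in\mathbb Z+\frac12$. Splitting the last integral according to the dyadic size of $\delta$ and using \eqref{eq:pos}, we get
\[
A(r,B_1)\le Cr^{\min(0,\gamma+1)}\sigma(B),\qquad 0<r\le1.
\]
The hypothesis is trivial for $\gamma=-p-\frac12$. After $n$ steps we obtain $A(r,B(a,3/4))\le C\sigma(B)$. Now \eqref{eq:st} with $r=0$ gives $\nu(B')\le C\sigma(B)$. This proves \eqref{eq:m1}.

{\em Step 2.} The form $(d\alpha_r)^p-(d\alpha_0)^p$ is the differential of
\[
(\alpha_r-\alpha_0)\wedge\sum_{j=0}^{p-1}(d\alpha_r)^j\wedge(d\alpha_0)^{p-1-j}.
\]
Hence Stokes' formula, (a), (c) and \eqref{eq:pos} give
\[
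A(r,B_1)\le C\nu(B)+C\int_{B_2}(1+\delta/r)^{-n}\delta^{1-p}\,d\sigma .
\]
Suppose that $A(t,B_2)\le C\nu(B)+Ct^\gamma\sigma(B)$ for $0<t\le1$, where $0<\gamma+1<n$. Then the last integral is at most
\[
r^n\sigma(B)+C\sum_{t=1,\frac12,\frac14,\dots}\min\{1,(r/t)^n\}\,t\,\big(\nu(B)+t^\gamma\sigma(B)\big)
\le C\nu(B)+Cr^{\gamma+1}\sigma(B).
\]
So the hypothesis holds on $B_1$ with $\gamma+1$ in place of $\gamma$. By Step 1 it holds on $B(a,3/4)$ with $\gamma=-\frac12$. After $n$ steps we reach $\gamma=n-\frac12$ on $B'$, which is \eqref{eq:m2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pot}]
Put $\sigma=\Delta u$ and $\theta(a,R)=R^{2-2n}\sigma(B(a,R))$. Jensen's formula reads
\begin{equation}\label{eq:jensen}
\bar u(a)-u(a)=c_n\int_0^1\theta(a,R)\,\frac{dR}R .
\end{equation}

Assume first that $u$ is smooth. Fixing $s$ in the definition of $M$ gives an $n$-dimensional $L_0$-graph $M^s$. Let $\nu^s$ be the associated measure of Lemma~\ref{lem:mass}, restricted to $B(0,2)$. It depends measurably on $s$, because the fixed point in Lemma~\ref{lem:W} is jointly continuous in $s$ and $z$. Put $\nu=\int_{|s|<2}\nu^s\,ds$; if $m=n$ there is only one slice and no integration. By \eqref{eq:m1}, $\|\nu\|\le C\sigma(B(0,4))$.

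Let $a\in M^{s_0}\cap B(0,1)$, $R\le1$, and $\rho=\lambda R$ with $0<\lambda\le\frac13$. If $|s-s_0|<\rho$, then $B(a,\rho)\subset M^s_{3\rho}\cap B(a,R/2)$. Apply \eqref{eq:m2} to $M^s$ with $r=3\rho$, average over these $s$, and multiply by $\rho^{1-n}$. The result is
\[
\theta(a,\lambda R)\le C(\lambda R)^{1-m}\nu(B(a,R))+C\lambda^{1/2}\theta(a,R).
\]
For a suitable $\lambda=\lambda(n)$ we therefore have
\begin{equation}\label{eq:rec}
\theta(a,\lambda R)\le CR^{1-m}\nu(B(a,R))+\tfrac12\theta(a,R).
\end{equation}

For general $u$, apply this to the standard regularizations of $u$, and let $\nu$ be a weak limit of a subsequence of the resulting measures. Then $\|\nu\|\le C\sigma(B(0,5))$, and for each $a\in M\cap B(0,1)$ the inequality \eqref{eq:rec} holds for all but countably many $R\le1$.

Integrate it against $dR/R$ over $(\eps,1)$, where $0<\eps<\lambda$, and absorb the last term. This gives
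\[
\frac12\int_\eps^1\theta(a,R)\frac{dR}R\le C\int_0^1\frac{\nu(B(a,R))}{R^m}\,dR+\int_\lambda^1\theta(a,R)\frac{dR}R
\le CU^\nu(a)+C\sigma(B(0,5)).
\]
Let $\eps\to0$ and use \eqref{eq:jensen}. Since $|a|<1$, it remains to replace $\nu$ by $C\nu$ plus a point mass of size $C\sigma(B(0,5))$ at the origin.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Both assertions are local and invariant under complex affine maps. So we may work near $z_0=0\in M$, with $T_0M=\CC^{m-n}\times\RR^{2n-m}$. There $M$ is the graph of a $C^1$ map $h$ with $Dh(0)=0$. Composing $h$ with the nearest point projection onto a small closed ball, we see that $M$ agrees near $0$ with an $L_0$-graph. Thus, if $u$ is plurisubharmonic near $0$ and $r$ is small, Theorem~\ref{thm:pot} applies to $u_r(z)=u(rz)$ on $r^{-1}M$. Call the resulting measure $\nu_r$.

(1) Take $u\not\equiv-\infty$ with $u=-\infty$ on $P$. As $\bar u_r$ is finite, $U^{\nu_r}=\infty$ on $r^{-1}(P\cap M)\cap B(0,1)$. By \eqref{eq:weak} this set has capacity zero.

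(2) Take $u$ with $u(0)=0$ and $u\le-1$ on $E\setminus\{0\}$ near $0$. By upper semicontinuity and the sub-mean value inequality, $u_r\to0$ in $L^1(B(0,2))$ as $r\to0$. Spherical means dominate ball means, so $\bar u_r\ge-\frac12$ on $B(0,1)$ for small $r$. Then $U^{\nu_r}\ge\frac12$ on $(r^{-1}E\setminus\{0\})\cap B(0,1)$. Points have capacity zero, so \eqref{eq:weak} gives
\[
r^{1-m}\Cp_{m-1}(E\cap B(0,r))\le2\|\nu_r\|\le Cr^{2-2n}\Delta u(B(0,5r)).
\]
Since $u(0)>-\infty$, Jensen's formula shows that the right-hand side is summable over the small dyadic numbers $r$.

Finally, the surface measure of $M\cap B(0,r)$ has potential $O(r)$. The outer measure of $E\cap B(0,r)$ in $M$ is therefore $O\big(r\Cp_{m-1}(E\cap B(0,r))\big)=o(r^m)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C1}]
The graph of $f$ over the open set $G=\{\partial f/\partial\bar z\ne0\}$ is a totally real $C^1$ surface in $\CC^2$. By Theorem~\ref{thm:main}, $\Cp_1(\Gamma_f(E\cap G))=0$. Lifting to the graph does not decrease distances, so $\Cp_1(E\cap G)=0$.

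If $E$ is compact, we may assume that $f$ has compact support. Then $f$ is the Cauchy transform of the bounded function $\partial f/\partial\bar z$, which vanishes almost everywhere on $E$. Restricting this density to $\{\dist(z,E)>1/j\}$ gives functions holomorphic near $E$ that converge uniformly to $f$. By Runge's theorem $f\in R(E)$.
\end{proof}

\section{Proof of Theorem~\ref{thm:fine}}

As in \cite{Shch}, the topological input is a theorem of H.~Alexander; see \cite[Lemma 3]{Shch}.

\begin{theorem}\label{thm:Al}
Let $\Omega\subset\CC\times\RR$ be a bounded domain, let $\phi:\partial\Omega\to\RR$ be continuous, and put $\Sigma=\{(\zeta,x+i\phi(\zeta,x)):(\zeta,x)\in\partial\Omega\}$. Then the image of the polynomial hull $\widehat\Sigma$ under $(\zeta,w)\mapsto(\zeta,\Re w)$ contains $\Omega$.
\end{theorem}

The next lemma is a quantitative form of Shcherbina's argument. We shall apply it on the universal coverings of shrinking neighborhoods of a compact set. Let $Q=\{w\in\CC:|\Re w|\le2,\ |\Im w|\le2\}$.

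\begin{lemma}\label{lem:disc}
Let $g:\overline\DD\to\overline\DD$ be continuous and let $b$ be the mean of $\Re g$ over $\partial\DD$. Let $v$ be plurisubharmonic near $\overline\DD\times Q$. Suppose that $v\le0$ on $\overline\DD\times Q$ and $v\le-A\le0$ on $\Gamma_g(\overline\DD)$. If $b<t<\Re g(0)$, then there is $w\in Q$ with
\[
\Re w=t,\qquad v(0,w)\le-A(t-b)/2 .
\]
\end{lemma}

\begin{proof}
Apply Theorem~\ref{thm:Al} to $\Omega=\{(\zeta,x):|\zeta|<1,\ -2<x<\Re g(\zeta)\}$ and $\phi=\Im g(\zeta)$. We get a point $(0,w_0)\in\widehat\Sigma\subset\overline\DD\times Q$ with $\Re w_0=t$.

Given $\eps>0$, Fej\'er's theorem provides a real harmonic polynomial $H$ with $H(0)=b$, $|H|\le1$ on $\overline\DD$, and $|H-\Re g|\le\eps$ on $\partial\DD$. Consider the plurisubharmonic function
\[
v(\zeta,w)+\tfrac A2\big(\Re w-H(\zeta)-\eps\big).
\]
On $\Gamma_g(\overline\DD)$ the bracket is at most $2$ and $v\le-A$. On the rest of $\Sigma$ we have $\Re w=-2$, or else $|\zeta|=1$ and $\Re w\le\Re g(\zeta)$; there both terms are nonpositive. So the function is nonpositive on $\Sigma$. It is plurisubharmonic on a convex neighborhood of $\Sigma$, hence nonpositive on $\widehat\Sigma$ as well \cite[Theorem 4.3.4]{Hor}. Evaluate at $(0,w_0)$ and let $\eps\to0$.
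\end{proof}

\begin{lemma}\label{lem:harm}
If $K\subset\CC$ is compact, $f\in C(K)$, and $\Gamma_f(K)$ is pluripolar, then $f$ is finely harmonic on $K'$.
\end{lemma}

\begin{proof}
The hypothesis also holds for constant multiples of $f$. So it is enough to treat $\Re f$, and we may assume that $f$ is continuous on $\CC$ with $|f|\le1$. Choose bounded open sets $G_j\supset K$ with smooth boundaries such that $\overline{G_j}$ decreases to $K$. Let $H_j$ solve the Dirichlet problem on $G_j$ with boundary values $\Re f$.

Let $u\not\equiv-\infty$ be plurisubharmonic on $\CC^2$, with $u=-\infty$ on $\Gamma_f(K)$ and $u\le0$ on $\overline{G_1}\times Q$. The set $e=\{z:u(z,\cdot)\equiv-\infty\}$ is polar. By upper semicontinuity there are numbers $0\le A_j\to\infty$ with $u\le-A_j$ on $\Gamma_f(\overline{G_j})$. We claim that
\begin{equation}\label{eq:conv}
H_j(z_0)\to\Re f(z_0),\qquad z_0\in K\setminus e .
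\end{equation}

Suppose that $H_j(z_0)<\Re f(z_0)-2\eps$ for some $\eps>0$ and infinitely many $j$. For such $j$, let $\pi$ be a universal covering map from $\DD$ onto the component of $G_j$ containing $z_0$, with $\pi(0)=z_0$. Almost all radial limits of $\pi$ exist and lie in $\partial G_j$, where $\Re f=H_j$. So the mean of $\Re f\circ\pi$ over $|\zeta|=\rho$ tends to $H_j(z_0)$ as $\rho\to1$. For $\rho$ near $1$, apply Lemma~\ref{lem:disc} to
\[
g(\zeta)=f(\pi(\rho\zeta)),\qquad v(\zeta,w)=u(\pi(\rho\zeta),w).
\]
We find that the projection of the set
\[
Y_j=\{w\in Q:u(z_0,w)\le-A_j\eps/2\}
\]
to the real axis contains the interval $(\Re f(z_0)-\eps,\Re f(z_0))$.

On the other hand $u(z_0,\cdot)\not\equiv-\infty$, so on $Q$ this function differs by a bounded term from the logarithmic potential of a finite measure. By H.~Cartan's lemma, $Y_j$ can be covered by discs whose radii have sum tending to $0$ as $j\to\infty$. This contradiction shows that $\liminf H_j(z_0)\ge\Re f(z_0)$. The same argument for $-f$ and $u(z,-w)$ completes the proof of \eqref{eq:conv}.

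Now let $V$ be finely open with $\overline V\subset K'$. For $z\in V$ we have $H_j(z)=\int H_j\,d\omega_z^V$, $|H_j|\le1$ and $\omega^V_z(e)=0$. By \eqref{eq:conv} and dominated convergence,
\[
\Re f(z)=\int\Re f\,d\omega_z^V,\qquad z\in V\setminus e .
\]
Both sides are finely continuous on $V$, and $e$ has no fine interior. So equality holds on all of $V$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fine}]
Finely holomorphic functions have pluripolar graphs by \cite{EEW}. Conversely, let $\Gamma_f(D)$ be pluripolar and let $z_0\in D$. By (F1), $f$ is continuous on a compact fine neighborhood $K\subset D$ of $z_0$. The map $(z,w)\mapsto(z,zw)$ is biholomorphic off the line $z=0$, so the graph of $zf$ over $K$ is pluripolar too. By Lemma~\ref{lem:harm}, $f$ and $zf$ are finely harmonic on $K'$. By (F2), $f$ is finely holomorphic on $K'$, which contains $z_0$.
\end{proof}

\section{Two examples}

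The first example shows that the kernel in Theorem~\ref{thm:main}(1) is optimal.

\begin{example}\label{ex:1}
Let $2\le n\le m<2n$ and $M=\CC^{m-n}\times\RR^{2n-m}\cong\RR^{m-1}\times\RR$. Let $k>0$ be a decreasing function with $k(t)=o(t^{1-m})$ as $t\to0$. We construct a compact pluripolar subset of $M$ that carries a probability measure of finite $k$-energy. The function
\[
\tilde k(t)=\int_{[-1,1]^{m-1}}k\big(\sqrt{t^2+|x|^2}\big)\,dx
\]
is decreasing, and $\tilde k(t)=o(\log(1/t))$.

Let $A_0=[0,1]$ and $N_0=l_0=1$. Let $A_j$ consist of $N_j$ closed intervals of length $l_j=e^{-jN_j}$, where $N_j$ is a large multiple of $N_{j-1}$. They are placed by dividing each interval of $A_{j-1}$ into $N_j/N_{j-1}$ equal parts and centering one new interval in each part. Every probability measure on $A=\bigcap A_j$ has logarithmic energy at least $N_j^{-1}\log(1/l_j)=j$ for all $j$. So $A$ is polar, and $[0,1]^{m-1}\times A\subset\{z_n\in A\}$ is pluripolar.

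Let $\mu$ be the natural probability measure on $A$. The pairs of points lying in one interval of $A_j$ but in different intervals of $A_{j+1}$ contribute at most $4(N_jl_j)^{-1}\int_0^{l_j}\tilde k\,dt$ to the $\tilde k$-energy of $\mu$. For $j\ge1$ this is less than $2^{-j}$ if $N_j$ is large enough. The product of Lebesgue measure on $[0,1]^{m-1}$ with $\mu$ then has finite $k$-energy.
\end{example}

The second example shows that the approximation statement in Theorem~\ref{thm:C1} does not extend to continuous functions, even on $\overline{K'}$.

\begin{example}\label{ex:2}
Let $\Omega$ be a von Koch snowflake domain containing $\{|z|\le2\}$. Its boundary has zero area, and its harmonic measure is carried by a set of zero length \cite[Chapter VI]{GM}. Cover that set by open discs $\Delta_j$ centered on $\partial\Omega$ whose radii have sum less than $\frac14$. The compact set $F=\partial\Omega\setminus\bigcup\Delta_j$ has harmonic measure zero. By the theorems of Carath\'eodory and Fatou there is $g\in C(\overline\Omega)$, holomorphic in $\Omega$, with $g=1$ on $F$ and $|g|<1$ elsewhere. Replacing $g$ by a power, we may assume that $|g(0)|<\frac12$.

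For large $R$ put $K=\{|z|\le R\}\setminus\bigcup\Delta_j$. Let $f=1-g$ on $K\cap\overline\Omega$ and $f=0$ on the rest of $K$. Then $f\in C(K)$. Its graph lies in $\Gamma_{1-g}(\Omega)\cup\{w=0\}$ and so is pluripolar. Cauchy's formula, applied after deleting finitely many discs and then letting their number grow, gives
\[
|\phi(0)|\le\max_{|z|=R}|\phi|+\tfrac14\max_K|\phi|,\qquad\phi\in R(K).
\]
For $f$ the left-hand side exceeds $\frac12$ and the right-hand side does not. Hence $f\notin R(K)$.

Let $\mu$ be a measure on $K$ that annihilates $R(K)$ but not $f$. Its Cauchy transform vanishes off $K$. The set $K\setminus\overline{K'}$ lies in $\partial\Omega\cup\bigcup\partial\Delta_j$, which has zero area, so the transform vanishes almost everywhere off $\overline{K'}$. Thus $\mu$ is supported on $\overline{K'}$ and annihilates $R(\overline{K'})$. It follows that $f\notin R(\overline{K'})$.
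\end{example}

\end{document}
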